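\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\geol{\Gamma}
\newcommand\geocl{\widetilde{\Gamma}}
\newcommand\cB{\widetilde{B}}
\newcommand\Cyc{\operatorname{Cyc}}

\begin{document}

\title{Geodesic conjugacy languages in graph products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciobanu and Hermiller that a
graph product has regular languages of geodesics and of conjugacy
geodesics whenever its vertex groups do. The proof works directly from
the defining relations. It uses no normal form theorem, complete
rewriting system, van Kampen diagram, or description of the conjugacy
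classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The shortest words representing the elements of a finitely generated
group form a formal language, as do the shortest words representing its
conjugacy classes. When such a language is regular, that is, accepted by
a finite state automaton, its growth series is rational. This paper
concerns the regularity of these two languages for graph products.

Let $X$ be a finite inverse-closed generating set of a group $G$. Write
$l(w)$ for the length of a word $w\in X^*$, and write $w=_Gz$ or
$w\sim_Gz$ when the words $w,z$ represent equal or conjugate elements,
respectively. The {\em geodesic language} and the {\em geodesic conjugacy
language} are
\begin{align*}
\geol(G,X)&:=\{w\in X^*\mid l(w)\le l(z)\text{ whenever }z=_Gw\},\\
\geocl(G,X)&:=\{w\in X^*\mid l(w)\le l(z)\text{ whenever }z\sim_Gw\},
\end{align*}
and their members are called {\em geodesics} and {\em conjugacy
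geodesics}.

Loeffler, Meier, and Worthington~\cite{lmw} proved that regularity of
$\geol$ passes from the vertex groups to a graph product. Ciobanu and
Hermiller introduced the language $\geocl$, and proved the following
in~\cite[Theorem~3.1]{ch}.

\medskip

\noindent{\bf Theorem~\ref{thm:main}.}
{\em Let $G_1,\dots,G_n$ be groups with finite inverse-closed generating
sets $X_1,\dots,X_n$, let $G$ be any graph product of them, and put
$X=\bigcup_iX_i$. If the languages $\geol(G_i,X_i)$ and $\geocl(G_i,X_i)$
are regular for every $i$, then so are $\geol(G,X)$ and $\geocl(G,X)$.}

\medskip

The difficulty is to show that a word with no evident shortening really
is shortest. For geodesics, Ciobanu and Hermiller use a complete
rewriting system over an alphabet of cliques, whose confluence they check
by resolving critical pairs (see also Hermiller and Meier~\cite{hm}). For
conjugacy geodesics, they follow a minimal counterexample through each
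stage of its rewriting.

Other routes pass through structure theorems. Green's normal form
theorem~\cite[Theorem~3.9]{green}, of which Hsu and
Wise~\cite[Section~4]{hw} gave a shorter proof, determines when two
reduced words are equal. Building on it, Ferov~\cite[Lemma~3.12]{ferov}
determined when two cyclically reduced words are conjugate, and Ciobanu,
Hermiller, and Mercier~\cite[Section~3.1]{chm} carried this criterion
over to the generating set $X$. Genevois~\cite{genevois} derived both
structure theorems from van Kampen and annular diagrams.

The proof given here needs neither structure theorem, since it only
compares lengths. For geodesics, we sort the letters of a word according
to the cosets of star subgroups in which they are read. The product of
the letters in each class is an invariant of the group element, and in a
minimal nongeodesic word one class displays the shortening. For conjugacy
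geodesics, we set aside the vertex groups that commute with the rest of
the word. All powers of the remaining word are geodesic, so conjugation
cannot shorten it. The only results we quote in the proof are the
textbook closure properties of regular languages.

The individual devices have appeared before. The coset invariant is a
group-valued form of the cocycle that Antol\'in and
Dreesen~\cite[Section~3]{ad} use, together with Green's theorem, to study
the Haagerup property. It is analogous to the classical count of
reflections along a word in a Coxeter group, and to the dual curves
of~\cite{genevois}. The letters we set aside correspond to the floating
syllables of~\cite{genevois}; that the other syllables persist in powers
is familiar from normal form arguments (see for instance Fioravanti and
Kerr~\cite{fk}). The observation that a word with geodesic powers is a
conjugacy geodesic is used by Marquis~\cite[Lemma~4.1]{marquis} for
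Coxeter groups, and by Ciobanu, Hermiller, Holt, and
Rees~\cite[Section~3.3]{chhr} for groups with locally testable geodesics.
Our use of cyclic closures follows~\cite[Section~2]{chhr}, and the two
criteria we prove are reformulations of criteria
in~\cite[Propositions~3.3 and~3.5]{ch}. The contribution of this paper is
the short derivation of these criteria from the presentation alone.

Section~\ref{sec:geodesic} contains the whole proof, and
Section~\ref{sec:open} records a question that it suggests.

\section{Geodesic and geodesic conjugacy languages}\label{sec:geodesic}

Fix a simplicial graph with vertices $1,\dots,n$, and for each vertex $i$
a group $G_i$ with a finite inverse-closed generating set $X_i$. We treat
the $X_i$ as disjoint alphabets, with union $X$. (A generator equal to
the identity occurs in no geodesic, so it does not matter whether such
generators are identified.) The {\em graph product} $G$ is presented, as
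a monoid on $X$, by the relations
\begin{description}
\item[(R1)] $u=v$, where $u,v\in X_j^*$ and $u=_{G_j}v$;
\item[(R2)] $ab=ba$, where $a\in X_j$, $b\in X_k$, and $j,k$ are adjacent.
\end{description}

\begin{theorem}[Ciobanu and Hermiller]\label{thm:main}
Let $G_1,\dots,G_n$ be groups with finite inverse-closed generating
sets $X_1,\dots,X_n$, let $G$ be any graph product of them, and put
$X=\bigcup_iX_i$. If the languages $\geol(G_i,X_i)$ and $\geocl(G_i,X_i)$
are regular for every $i$, then so are $\geol(G,X)$ and $\geocl(G,X)$.
\end{theorem}

The theorem will follow from two propositions, neither of which assumes
regularity. Abbreviate the four languages in its statement to
$\geol_i,\geocl_i,\geol,\geocl$. A {\em subword} always consists of
consecutive letters, so subwords of geodesics are geodesic.

Let $Y_i$ be the union of the sets $X_j$ with $j$ equal or adjacent to
$i$, and let $S_i:=\langle Y_i\rangle\le G$ be the {\em star subgroup}.
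When $Z$ is a union of some of the sets $X_j$, let $\rho_Z:X^*\to Z^*$
erase the letters outside $Z$, and put $\rho_i:=\rho_{X_i}$. We use three
elementary facts.

\begin{description}
\item[(a)] {\em The maps $\rho_Z$ and $\rho_i$ induce homomorphisms
$G\to G$ and $G\to G_i$, respectively.} Indeed, erasing either leaves a
defining relation unchanged or makes its two sides identical.

\item[(b)] {\em A geodesic $q$ representing an element of $S_i$ lies in
$Y_i^*$.} Indeed, the homomorphism induced by $\rho_{Y_i}$ fixes $S_i$
pointwise, so $\rho_{Y_i}(q)=_Gq$, and no letter can have been erased.

\item[(c)] {\em If $s\in Y_i^*$, then $s=_G\rho_i(s)s'$ for a word $s'$ of
length $l(s)-l(\rho_i(s))$ that commutes with $G_i$.} Indeed, (R2) moves
the letters of $X_i$ to the front.
\end{description}

Define
\[
B_i:=\{s\in Y_i^*\mid\rho_i(s)\notin\geol_i\},\qquad
\cB_i:=\{s\in Y_i^*\mid\rho_i(s)\notin\geocl_i\}.
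\]
By (c), a word in $B_i$ is not geodesic, and a word in $\cB_i$ can be
shortened after conjugation by an element of $G_i$.

Now let $H$ be a left coset of $S_i$ in $G$. For a word
$w=a_1\cdots a_m$ over $X$, let $w_{i,H}\in X_i^*$ be the word formed, in
order, by those letters $a_k\in X_i$ for which $a_1\cdots a_{k-1}$
represents an element of $H$. In the Cayley graph, these are the letters
of $X_i$ read inside $H$ along the path from $1$ labeled by $w$. Each
position of $w$ is selected by exactly one pair $(i,H)$, and so
\begin{equation}\label{eq:sum}
l(w)=\sum_{i=1}^n\ \sum_{H\in G/S_i}l(w_{i,H}).
\end{equation}

\begin{lemma}\label{lem:coset}
If $w=_Gz$, then $w_{i,H}=_{G_i}z_{i,H}$ for every pair $(i,H)$.
\end{lemma}

\begin{proof}
It is enough to treat $w=puq$ and $z=pvq$, where $u=v$ is a defining
relation. Since $pu=_Gpv$, each of $p$ and $q$ contributes the same
letters to $w_{i,H}$ as to $z_{i,H}$. If neither $u$ nor $v$ contains a
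letter of $X_i$, we are done. Otherwise the form of (R1) and (R2) shows
that $u,v\in Y_i^*$, so the subpaths labeled $u$ and $v$ stay in the
coset $pS_i$. If this coset is not $H$, they contribute nothing. If it is
$H$, they contribute $\rho_i(u)$ and $\rho_i(v)$, which are equal in
$G_i$ by (a).
\end{proof}

\begin{proposition}\label{prop:geo}
For $w\in X^*$, the two conditions below are equivalent.
\begin{description}
\item[(i)] $w$ is a geodesic.
\item[(ii)] No subword of $w$ lies in $\bigcup_iB_i$.
\end{description}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii): We saw above that no word in $B_i$ is geodesic.

\smallskip

\noindent (ii) $\Rightarrow$ (i): Suppose that $w$ is not geodesic; we
find a subword in some $B_i$. After replacing $w$ by a shortest
nongeodesic subword, we may assume that all its proper subwords are
geodesic. Choose a shorter word $z=_Gw$. By~\eqref{eq:sum}, some pair
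$(i,H)$ satisfies $l(z_{i,H})<l(w_{i,H})$, and then
$w_{i,H}\notin\geol_i$ by Lemma~\ref{lem:coset}.

Let $s$ be the subword of $w$ running from the first position selected by
$(i,H)$ to the last. Either $s$ is a single letter of $X_i$, or $s=aqb$
with $a,b\in X_i$. In the second case the subpath labeled $q$ begins and
ends in $H$, so $q$ represents an element of $S_i$. As a proper subword
of $w$ it is geodesic, and hence $q\in Y_i^*$ by (b). In both cases
$s\in Y_i^*$. The subpath labeled $s$ therefore stays in $H$, and all of
its letters from $X_i$ are selected. Thus
$\rho_i(s)=w_{i,H}\notin\geol_i$, and $s\in B_i$.
\end{proof}

\begin{proposition}\label{prop:conj}
For $w\in X^*$, the two conditions below are equivalent.
\begin{description}
\item[(i)] $w$ is a conjugacy geodesic.
\item[(ii)] Every cyclic permutation of $w$ is geodesic, and
$w\notin\bigcup_i\cB_i$.
\end{description}
\end{proposition}

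\begin{proof}
(i) $\Rightarrow$ (ii): Cyclic permutation preserves both length and
conjugacy class, and we saw above that no word in $\cB_i$ is a conjugacy
geodesic.

\smallskip

\noindent (ii) $\Rightarrow$ (i): Put
\[
F:=\{j\mid w\in Y_j^*\},\qquad Z:=\bigcup_{i\notin F}X_i,\qquad
u:=\rho_Z(w).
\]

We first show that $u^k$ is geodesic for every $k\ge1$. If not, then by
Proposition~\ref{prop:geo} some $u^k=\rho_Z(w^k)$ has a subword
$s\in B_i$. Choose a subword $t$ of $w^k$ with $\rho_Z(t)=s$. Since
$\rho_i(s)$ is nonempty, $i\notin F$ and $w$ contains a letter of $X_i$.
By the definition of $F$, every $j\in F$ is then adjacent to $i$. So
$\rho_Z$ erases only letters of $Y_i\setminus X_i$, whence $t\in Y_i^*$
and $\rho_i(t)=\rho_i(s)$. Thus $t\in B_i$, and $t$ is not geodesic. On
the other hand, as $i\notin F$, some letter of $w$ lies outside $Y_i$ and
so does not occur in $t$. This forces $l(t)<l(w)$. Hence $t$ is a subword
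of a cyclic permutation of $w$, contrary to (ii).

Now let $z\sim_Gw$. By (a), there is a word $c$ with
$u=_Gc\,\rho_Z(z)\,c^{-1}$. Since $u^k$ is geodesic and
$u^k=_Gc\,\rho_Z(z)^kc^{-1}$, we have
\[
k\,l(u)\le k\,l(\rho_Z(z))+2\,l(c)\qquad\text{for all }k\ge1,
\]
and so $l(u)\le l(\rho_Z(z))$. For $j\in F$ we have
$w\in Y_j^*\setminus\cB_j$, so $\rho_j(w)\in\geocl_j$. Since
$\rho_j(w)\sim_{G_j}\rho_j(z)$ by (a), this gives
$l(\rho_j(w))\le l(\rho_j(z))$. Adding these inequalities,
\[
l(w)=l(u)+\sum_{j\in F}l(\rho_j(w))
\le l(\rho_Z(z))+\sum_{j\in F}l(\rho_j(z))=l(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a language $L$, let $\Cyc(L):=\{yx\mid xy\in L\}$.
Propositions~\ref{prop:geo} and~\ref{prop:conj} say that
\[
X^*\setminus\geol=\bigcup_{i=1}^nX^*B_iX^*
\qquad\text{and}\qquad
X^*\setminus\geocl=\Cyc(X^*\setminus\geol)\cup\bigcup_{i=1}^n\cB_i.
\]
Boolean operations, concatenation, and preimages under homomorphisms of
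finitely generated free monoids all preserve
regularity~\cite[Chapter~3]{hu}. So does $\Cyc$: given a finite state
automaton for $L$, we have $\Cyc(L)=\bigcup_\sigma Q_\sigma P_\sigma$,
where $P_\sigma$ is the regular language of words leading from the start
state to the state $\sigma$, and $Q_\sigma$ is that of words leading from
$\sigma$ to an accept state. Hence
$B_i=Y_i^*\setminus\rho_i^{-1}(\geol_i)$ and
$\cB_i=Y_i^*\setminus\rho_i^{-1}(\geocl_i)$ are regular, and the two
displayed identities show that $\geol$ and $\geocl$ are regular.
\end{proof}

\begin{example}\label{ex:sym}
Let $G_1$ be the symmetric group of degree three, with
$X_1=\{a,b^{\pm1}\}$ for $a=(12)$ and $b=(123)$. Let $G_2$ and $G_3$ be
infinite cyclic, with $X_2=\{x^{\pm1}\}$ and $X_3=\{y^{\pm1}\}$, and let
$G=G_1\times(G_2*G_3)$. By Proposition~\ref{prop:conj}, $w=xay$ is a
conjugacy geodesic. Its square contains $ayxa\in B_1$ and is not
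geodesic, which is why the proof erases letters before taking powers;
here $F=\{1\}$ and $u=xy$. The word $xaby$ shows that the sets $\cB_i$
are needed. All of its cyclic permutations are geodesic, but it lies in
$\cB_1$, because $ab$ is conjugate to $a$.
\end{example}

\section{Open questions}\label{sec:open}

Both propositions depend on the retractions in (a). A graph product is an
amalgam of $S_i$ and $\langle X\setminus X_i\rangle$ over
$\langle Y_i\setminus X_i\rangle$ \cite[Lemma~3.20]{green}, and erasing
letters retracts each factor onto the amalgamated subgroup.
Lemma~\ref{lem:coset} uses the commutation relations as well, and we do
not know whether retractions alone suffice.

\begin{question}
Let $A_1$ and $A_2$ be groups with a common subgroup $K$ and with finite
inverse-closed generating sets $W_1$ and $W_2$. Suppose that
$W_1\cap W_2$ generates $K$, and that erasing the other letters defines
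retractions $A_1\to K$ and $A_2\to K$. If $\geol(A_i,W_i)$ and
$\geocl(A_i,W_i)$ are regular for $i=1,2$, must
$\geocl(A_1*_KA_2,W_1\cup W_2)$ be regular?
\end{question}

\end{document}
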